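\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\newcommand{\order}[1]{\mathcal{O}\left({#1}\right)}
\newcommand{\ms}{\tilde m}

\begin{document}

\title{Trinification, a Discrete $R$ Symmetry and Untuned Inverse Seesaw Neutrino Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In supersymmetric trinification the radiative masses of the sterile neutrinos are tied to the scale $\ms$ of supersymmetry breaking. The inverse seesaw proposed for this situation describes one generation and requires a cancellation to one part in $10^9$. We construct a renormalizable three-generation model in which a $\mathbb{Z}_4^R$ symmetry makes this cancellation unnecessary: lepton number violation is suppressed by $\ms/M_U$ to all orders in perturbation theory. We derive the vacuum, the spectrum and the one-loop mass matrix, and obtain realistic light neutrinos together with TeV-scale sterile neutrinos. The same symmetry keeps exactly one pair of Higgs doublets light, and proton decay arises only at order $1/M_U^2$.
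\end{abstract}

\maketitle

\section{Introduction}
Trinification, $SU(3)_C\times SU(3)_L\times SU(3)_R\times\mathbb{Z}_3$, unifies the gauge couplings with bifundamental Higgs fields and without gauge-mediated proton decay \cite{achiman,derujula,bhp}. Each generation contains two sterile neutrinos. Without supersymmetry, loops at the unification scale $M_U$ make them superheavy \cite{bhp,sww}, in analogy to Witten's mechanism \cite{witten}. If supersymmetry survives down to $\ms\ll M_U$, these loops yield only $\ms/16\pi^2$, and the lightness of the active neutrinos needs another explanation.

Cauet, P\"as and Wiesenfeldt \cite{cpw} proposed to use the reduced loop contributions for an inverse seesaw \cite{mohapatra,mv}. For one generation they obtained $m_\nu\simeq0.1$\,eV by correlating two mixing angles at the level of $10^{-9}$, and they suggested that a symmetry might be responsible. Essentially the same condition is imposed in the later asymptotically safe model \cite{safe}. Other trinified models use neutrino Yukawa couplings near $10^{-6}$ \cite{psv}, further sectors of neutral fermions and scalars \cite{carcamo}, or a high-scale seesaw from non-renormalizable operators \cite{ms}.

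Several of our ingredients are known. Discrete symmetries which protect the Higgs doublets in $SU(3)^3$ go back to Dvali and Shafi \cite{ds}. The $\mathbb{Z}_4^R$ symmetry of the minimal supersymmetric Standard Model (MSSM) forbids the Higgs mass term and dimension-five proton decay \cite{z4r}. It cannot descend from a simple four-dimensional unified group without massless charged exotics \cite{frv}, a theorem which does not cover product groups. Neutrino mass parameters have been related to supersymmetry breaking, in the spirit of Giudice and Masiero \cite{gm}, in Refs.~\cite{ahmsw,bn,crsv} and, for the inverse seesaw, in Refs.~\cite{bcmv,pw,kl}. The recent model of Ref.~\cite{kl} obtains the small Majorana mass from a K\"ahler operator with its own mediator scale.

In this paper we show that $\mathbb{Z}_4^R$ can survive the breaking of the trinified group, and that it then enforces the inverse seesaw pattern. The small parameter of Ref.~\cite{cpw} becomes the ratio $\ms/M_U$, so no new scale and no cancellation are needed. The price is a larger Higgs sector. As in Ref.~\cite{cpw}, no higher-dimensional operators are included at the unification scale.

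\section{A short review on radiative neutrino masses}\label{sec:review}
One generation is a $\mathbf{27}=\psi_L\oplus\psi_{Q^c}\oplus\psi_Q=(1,3,3^*)\oplus(3^*,1,3)\oplus(3,3^*,1)$, with
\begin{align}\label{eq:matter}
\psi_L=\begin{pmatrix}(E)&(E^c)&(L)\\ N&e^c&S\end{pmatrix},\qquad
\psi_{Q^c}=\begin{pmatrix}d^c\\u^c\\B^c\end{pmatrix},\qquad
\psi_Q=\begin{pmatrix}(Q)&B\end{pmatrix}.
\end{align}
Parentheses mark $SU(2)_L$ doublets. Higgs multiplets $\Phi^a$ in the same representation couple through
\begin{align}\label{eq:WY}
W_Y=\sum_a\left[g_a^{ij}\,\psi_{Q^c i}\,\psi_{Q j}\,\Phi_L^a+\tfrac12h_a^{ij}\,T(\psi_{Li},\psi_{Lj},\Phi^a_L)+\text{cyclic}\right].
\end{align}
Here $i,j$ label generations, the matrices $h_a$ are symmetric, and $T$ is the symmetric trilinear invariant with $T(X,X,X)=6\det X$. Vacuum expectation values (VEVs) in the $(3,3)$ entry of $\Phi^1_L$ and the $(3,1)$ entry of $\Phi_L^2$ break the gauge group to that of the Standard Model (SM).

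In the minimal model both multiplets couple to matter. The light fields are then rotated with respect to Eq.~(\ref{eq:matter}) by angles $\alpha$ for quarks and $\beta$ for leptons. The one-generation neutrino mass matrix reads \cite{sww,cpw}
\begin{align}\label{eq:old}
\begin{pmatrix}0&m_D&0\\m_D&\tilde M&M\\0&M&\mu\end{pmatrix},\qquad
\tilde M=F\sin(\alpha-\beta)\cos\beta,\qquad \mu=F\cos(\alpha-\beta)\sin\beta,
\end{align}
where $M\sim F$ and the loop factor $F$ is about 1\,TeV. For $m_D=10$\,GeV the light eigenvalue $m_D^2\mu/M^2$ is $0.1$\,eV if $\mu=1$\,keV. Ref.~\cite{cpw} achieves this with $\cos(\alpha-\beta)\sim10^{-9}$, so that $|\partial\ln m_\nu/\partial\alpha|\sim10^9$.

This solution leaves $\tilde M$ at the TeV scale, and a large $\tilde M$ feeds into $m_\nu$ through electroweak loops \cite{gl,dp}. Sterile states with signed masses $M_k$, $|M_k|\gg m_h$, and overlaps $O_k$ with the Dirac partner of $\nu$ contribute \cite{gl}
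\begin{align}
\delta m_\nu=\frac{m_D^2}{16\pi^2v^2}\sum_k\frac{O_k^2}{M_k}\left(m_h^2\ln\frac{M_k^2}{m_h^2}+3m_Z^2\ln\frac{M_k^2}{m_Z^2}\right),\qquad v=246\,\text{GeV}.
\end{align}
For $\mu\to0$ we have $2M_\pm=\tilde M\pm(\tilde M^2+4M^2)^{1/2}$ and $O_\pm^2/M_\pm=\pm1/(M_+-M_-)$, hence
\begin{align}\label{eq:ew}
\delta m_\nu=\frac{m_h^2+3m_Z^2}{16\pi^2v^2}\,\frac{m_D^2}{M_+-M_-}\ln\frac{M_+^2}{M_-^2}.
\end{align}
For $\tilde M=M=1$\,TeV this is $0.4$\,MeV. A relation fixing $\alpha-\beta=\pm\pi/2$ would therefore not suffice. Both Majorana entries have to be small, as expected from the general analysis of Ref.~\cite{mpw}.

A supersymmetric model also needs more fields than $\Phi^{1,2}$. Their VEVs lie in the third row, so the $SU(3)_L$ $D$-term cannot vanish without conjugate multiplets.

\section{An $R$-symmetric trinified model}\label{sec:model}
We use three matter multiplets, five Higgs pairs $\Phi^a\oplus\bar\Phi_a=\mathbf{27}\oplus\overline{\mathbf{27}}$, and gauge singlets $\sigma_r,\sigma'_r,s_r,s'_r$, where $r=L,Q,Q^c$ is permuted by $\mathbb{Z}_3$. The superpotential has $\mathbb{Z}_4^R$ charge 2, and the fields have the charges
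\begin{align}
\begin{array}{c|c|cc|cc|cc|cc|cc}
&\ \psi\ &\Phi^1&\bar\Phi_1&\Phi^2&\bar\Phi_2&\Phi^{u,d}&\bar\Phi_{u,d}&\Phi^x&\bar\Phi_x&\sigma,\sigma'&s,s'\\\hline
R&1&0&0&2&2&0&2&2&0&2&0
\end{array}
\end{align}
The model is the general renormalizable theory with these symmetries. Matter enters the superpotential only through Eq.~(\ref{eq:WY}), with $a=1,u,d$. We first solve a reference point, $W=W_Y+W_V+W_T$, and then show that its properties persist when all other allowed couplings are switched on. The reference point is
\begin{align}
W_V={}&k\sum_r\Big[\sigma\,(\Phi^1\bar\Phi_1+s^2-V^2)+\sigma'(\Phi^2\bar\Phi_2+s'^2-V^2)+s\,\Phi^1\bar\Phi_2+s'\,\Phi^2\bar\Phi_1\Big]_r
+\sum_r\sum_{a=u,d,x}m_a\,[\Phi^a\bar\Phi_a]_r,\label{eq:WV}\\
W_T={}&\sum_r\Big[\tfrac12\lambda_1T(\Phi^1,\Phi^1,\Phi^2)+\tfrac12\lambda_2T(\bar\Phi_1,\bar\Phi_1,\bar\Phi_2)+\tfrac12\lambda_uT(\bar\Phi_2,\bar\Phi_2,\bar\Phi_u)\nonumber\\
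&\qquad+\tfrac12\lambda_xT(\Phi^2,\Phi^2,\Phi^x)+\lambda_dT(\bar\Phi_1,\bar\Phi_x,\bar\Phi_d)\Big]_r,\label{eq:WT}
\end{align}
with positive $k,\lambda=\order{1}$ and $V,m_a=\order{M_U}$. We arrange the conjugate fields such that $\Phi\bar\Phi$ is the sum of the entrywise products.

Consider the configuration whose only nonzero VEVs are
\begin{align}\label{eq:vac}
(\Phi_L^1)_{33}=(\bar\Phi_{L1})_{33}=(\Phi^2_L)_{31}=(\bar\Phi_{L2})_{31}=V,\qquad s_Q=s_{Q^c}=s'_Q=s'_{Q^c}=V.
\end{align}
The $D$-terms cancel between $\Phi$ and $\bar\Phi$, and all derivatives of $W_V$ vanish by inspection. The derivatives of $W_T$ vanish because each is a product of entries from two different rows. Eq.~(\ref{eq:vac}) is thus a supersymmetric vacuum with the SM gauge group.\footnote{The singlets $s_L,s'_L$ align the two VEVs, much like the singlets of Ref.~\cite{ms}.}

The VEV of $\Phi^2$ breaks $R$, but it preserves the product $R'$ of $R$ with the gauge transformation $\text{diag}(-1,-1,1)$ in both $SU(3)_L$ and $SU(3)_R$. From Eq.~(\ref{eq:matter}) we read off the charges under this unbroken $\mathbb{Z}_4^R$,
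\begin{align}\label{eq:charges}
R'(Q,u^c,d^c,L,e^c,N)=3,\qquad R'(B,B^c,E,E^c,S)=1.
\end{align}
Up to matter parity, this is the symmetry of Ref.~\cite{z4r}.

We now determine the spectrum. For nonsingular $g_1$ and $h_1$ the pairs $B^cB$ and $EE^c$ have masses $M_B=g_1V$ and $M_E=h_1V$. The colored parts of $\Phi^{1,2}$ and $\bar\Phi_{1,2}$ have mass $m_H=kV$, and the gauge singlets with $r=Q,Q^c$ have mass $2kV$. Apart from their colorless doublets, the pairs $a=u,d,x$ have mass $m_a$. The four charged singlets in $\Phi_L^{1,2},\bar\Phi_{L1,2}$ are eaten. Of their eight neutral singlets four are eaten. The other four are the fluctuations of the invariants $\Phi^a\bar\Phi_b$, $a,b=1,2$, and pair with $\sigma_L,\sigma_L',s_L,s'_L$.

There remain 30 colorless Higgs doublets. We call the doublets in the three columns of $\Phi^a_L$ $(D_a,U_a,K_a)$, with hypercharges $(-\frac12,\frac12,-\frac12)$, and use bars for those of $\bar\Phi_{La}$. Expanding the determinant shows that $T(X,Y,Z)$ contains $U_X(Z_{31}K_Y-Z_{33}D_Y)$, summed over the permutations of $X,Y,Z$. The combinations $K_1+D_2$ and $\bar K_1+\bar D_2$ are eaten. The mass terms of the others are
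\begin{align}
W_u={}&(K_1-D_2)\,\lambda_1VU_1+\bar U_2\,V(\lambda_u\bar K_u-\lambda_2\bar D_1)+K_u\,m_u\bar K_u+K_d\,m_d\bar K_d+D_x\,m_x\bar D_x\nonumber\\
&+\bar U_d\,(m_dU_d-\lambda_dV\bar D_x)+\bar U_u\,(m_uU_u+\lambda_uV\bar K_2),\label{eq:Wu}\\
W_d={}&(\bar K_1-\bar D_2)\,\lambda_2V\bar U_1+U_2\,V(\lambda_xK_x-\lambda_1D_1)+\bar K_x\,m_xK_x+\bar D_u\,m_uD_u\nonumber\\
&+\bar D_d\,(m_dD_d-\lambda_dV\bar U_x)+U_x\,(m_x\bar U_x+\lambda_xVK_2).\label{eq:Wd}
\end{align}
In each term the first factor has $R'=2$ and the second has $R'=0$. The mass matrix of $W_u$ is $7\times8$ and that of $W_d$ is $6\times7$. These shapes are fixed by the symmetry, so at least two doublets $H_u,H_d$ with $R'=0$ are massless. Setting all second factors to zero leaves exactly one solution in each case,
\begin{align}
H_u:\ (U_u,\bar K_2)=c_u\Big(1,-\frac{m_u}{\lambda_uV}\Big),\qquad
H_d:\ (D_d,\bar U_x,K_2)=c_d\Big(1,\frac{m_d}{\lambda_dV},-\frac{m_dm_x}{\lambda_d\lambda_xV^2}\Big),
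\end{align}
where $c_{u,d}=\order{1}$ normalize the vectors. The light fields are therefore those of the MSSM together with three $N$ and three $S$. Up to signs, their Yukawa matrices are
\begin{align}\label{eq:yuk}
Y_u=c_ug_u,\qquad Y_d=c_dg_d,\qquad Y_\nu=c_uh_u,\qquad Y_e=c_dh_d.
\end{align}
They are independent of each other and of $M_B$ and $M_E$.

This spectrum does not depend on the zeros of the reference point. Add arbitrary small couplings allowed by the symmetries, and keep all fields at zero except the SM singlets with $R'=0$. Only SM singlets with $R'=2$ can then have nonzero $F$-terms. After removal of the gauge directions, the Jacobian of these $F$-terms is the singlet mass matrix, which we found to be nonsingular. By the implicit function theorem a nearby vacuum exists which preserves supersymmetry, the SM group and $R'$. All mass matrices keep their maximal rank, so the spectrum holds on an open set of couplings.

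The choice of $\mathbb{Z}_4^R$ is essentially forced. Take any number of Higgs pairs $\mathbf{27}\oplus\overline{\mathbf{27}}$, separated from matter by matter parity. Let an unbroken transformation consist of a global part commuting with $\mathbb{Z}_3$ and a gauge part commuting with the SM group. The global part multiplies the gauginos by $\omega$, and the higgsinos of $\Phi^a$ and $\bar\Phi_a$ by $p_a$ and $q_a$. All colored doublets can be massive only if $\{p_a\}=\{q_a^{-1}\}$, counted with multiplicity. The colorless singlets of hypercharge $+1$ and $-1$ include two gauginos each and carry the phases
\begin{align}
\{p_az_e\}\cup\{\omega z_1,\omega z_2\}\qquad\text{and}\qquad\{q_a/z_e\}\cup\{\omega/z_1,\omega/z_2\}.
\end{align}
Here the $z$ are gauge phases, and $z_1/z_2$ is the relative phase of $N$ and $S$. These states can all be massive only if the first list is the inverse of the second, that is, $\{\omega z_1,\omega z_2\}=\{z_1/\omega,z_2/\omega\}$. Either $\omega^2=1$, and the superpotential is neutral, or $\omega^2=-1$ and $z_1=-z_2$. Any true $R$ symmetry of this kind thus acts on the gauginos with order four and distinguishes $N$ from $S$ by a sign.

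\section{The protected inverse seesaw}\label{sec:rule}
We describe supersymmetry breaking by a dimensionless chiral spurion $X=\theta^2\ms$ with $R(X)=0$ \cite{gg}. All allowed superpotential couplings and the gauge kinetic function may depend on $X$. The K\"ahler potential may contain any invariant term at most quadratic in the fields, with coefficients depending on $X$ and $X^\dagger$. Dimensionful coefficients are at most $\order{M_U}$. No universality or flavor alignment is assumed, and $v\ll\ms\ll M_U$.

Integrating out the superheavy fields gives an effective theory which is invariant under $R'$. By the non-renormalization theorem, its Wilsonian superpotential equals the tree-level one to all orders in perturbation theory, also when the couplings are background chiral superfields \cite{gsr,seiberg}. Let us list the operators which are not suppressed by $M_U$.

In Eq.~(\ref{eq:WY}), $N$ and $S$ are always multiplied by two SM-charged fields. When the charged fields are set to zero, $W$ does not depend on $N$ and $S$. Hence the effective superpotential has no term built from $N$, $S$ and $X$ alone. In particular $NN$ and $SS$ are absent, although they have $R'=2$. Terms with an odd number of matter fields have odd $R'$, while $H_uH_d$ and $LH_uS$ have $R'=0$. Up to cubic order this leaves
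\begin{align}\label{eq:Weff}
W_{\rm eff}=Y_u\,u^cQH_u+Y_d\,d^cQH_d+Y_e\,Le^cH_d+Y_\nu\,LNH_u,
\end{align}
with $X$-dependent coefficients.

The $D$-terms must have $R'=0$, so none is linear in a light field. Among the bilinears, $NN$, $SS$ and $N^\dagger S$ have $R'=2$, while $LH_u$ and $L^\dagger H_d$ have odd charge. Apart from the kinetic terms, only
\begin{align}\label{eq:Keff}
K_{\rm eff}\supset Z_H(X,X^\dagger)\,H_uH_d+S^TZ(X,X^\dagger)\,N+\text{h.c.}
\end{align}
is allowed. Further fields or superderivatives, including those acting on $X$, raise the dimension and cost powers of $1/M_U$.

The first term in Eq.~(\ref{eq:Keff}) gives the Higgs mass parameters $\mu_H\sim\ms$ and $B_\mu\sim\ms^2$ \cite{gm}. The second arises first at one loop and gives a Dirac mass $M\sim\ms/16\pi^2$. Eqs.~(\ref{eq:Weff}) and (\ref{eq:Keff}), including all soft terms contained in them, conserve the lepton number under which $L$ and $S$ have charge $+1$ and $N$ and $e^c$ have charge $-1$. Consequently \emph{every lepton number violating amplitude carries at least one power of $1/M_U$, at any loop order}.

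Since $N$ and $S$ have no tree-level mass before electroweak symmetry breaking, dimensional analysis gives, in the basis $(\nu,N,S)$,
\begin{align}\label{eq:full}
\mathcal M=\begin{pmatrix}m_L&m_D&\epsilon\\m_D^T&\tilde M&M^T\\\epsilon^T&M&\mu\end{pmatrix},\qquad
\mu,\tilde M\lesssim\frac{1}{M_U}\Big(\frac{\ms^2}{16\pi^2}+v^2\Big),\qquad\epsilon\lesssim\frac{v\ms}{M_U},\qquad m_L\lesssim\frac{v^2}{M_U},
\end{align}
up to couplings and logarithms, with $m_D=Y_\nu v_u$ and $v_{u,d}=\langle H_{u,d}^0\rangle$. For nonsingular $M\gg m_D$, the equation of motion of $N$ sets $S=-\Theta^T\nu$ with $\Theta=m_DM^{-1}$. To leading order,
\begin{align}\label{eq:mnu}
m_\nu=\Theta\mu\Theta^T-\Theta\epsilon^T-\epsilon\,\Theta^T+m_L .
\end{align}
For $\ms\gg4\pi v$ the characteristic sizes are
\begin{align}\label{eq:scales}
\frac\mu M\sim\frac{\ms}{M_U},\qquad \Theta\mu\Theta^T\sim16\pi^2\,\frac{m_D^2}{M_U}.
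\end{align}
For $\ms=1$--$10$\,PeV and $M_U=10^{16}$\,GeV the first ratio is $10^{-10}$--$10^{-9}$, the number which had to be put in by hand in Eq.~(\ref{eq:old}). The scale $\ms$ drops out of each term in Eq.~(\ref{eq:mnu}), much as the $B-L$ scale does in the linear seesaw of Ref.~\cite{mrv}. The correction (\ref{eq:ew}) is reduced to $4\times10^{-3}\,\Theta^2\tilde M$ and is harmless, because $\tilde M$ obeys the same bound as $\mu$.

\section{An explicit three-generation solution}\label{sec:explicit}
It remains to show that $M$ and $\mu$ are indeed generated with full rank and can describe the data. We return to the reference point and take
\begin{align}\label{eq:soft}
V_{\rm soft}\supset A\,(\Phi^1_{Q^c}\Phi^1_Q\Phi^2_L+\text{cyclic})+\sum_r\big[b\,\Phi^1\bar\Phi_2+B_0\,\Phi^u\bar\Phi_x\big]_r+\text{h.c.},
\end{align}
with the natural sizes $A\sim\ms$, $b\sim\ms M_U$ and $B_0\sim\ms^2$. We also include gaugino masses, diagonal scalar masses for matter and for the pairs $u,d,x$, and a Giudice--Masiero mass for $\Phi^u\bar\Phi_x$. Since $\Phi^u\bar\Phi_x$ contains $H_uH_d$, this supplies $\mu_H$ and $B_\mu$.

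The term $b$ tilts the vacuum. In the sector $r=L$ it combines with the $F$-term of $s_L$ into
\begin{align}\label{eq:square}
\big|k(\Phi^1\bar\Phi_2+2\sigma s)+b^*/k\big|^2-2(b\,\sigma s+\text{h.c.})-|b|^2/k^2 .
\end{align}
The minimum has $\sigma_L=s_L=0$ and $\Phi^1\bar\Phi_2=-b^*/k^2$, while the other $F$- and $D$-terms still vanish. To first order in $b$, the third rows of the VEVs become
\begin{align}\label{eq:tilt}
\Phi^1=V(0,0,1),\quad\Phi^2=V(1,0,\zeta),\quad\bar\Phi_1=V(-\zeta,0,1),\quad\bar\Phi_2=V(1,0,2\zeta^*),\qquad\zeta=-\frac{b}{2m_H^2}.
\end{align}
Indeed $\Phi^1\bar\Phi_2=2\zeta^*V^2$ and $\Phi^2\bar\Phi_1=0$, and the off-diagonal $D$-term is proportional to $\zeta^*-(-\zeta^*+2\zeta^*)=0$. The two large VEVs thus deviate from orthogonality by $\zeta\sim\ms/M_U$. By Eq.~(\ref{eq:square}), the effect of $b$ on the colorless doublets is purely supersymmetric.

Let $\mathscr B_H\subset\Phi^1_Q$ and $\mathscr D_H^c,\mathscr B^c_H\subset\Phi^1_{Q^c}$ be the scalars in the positions of $B$, $d^c$ and $B^c$. They have mass $m_H$ and interact through
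\begin{align}
-\mathscr L\supset g_1^{ij}\big[(N_id_j^c+S_iB_j^c)\mathscr B_H+B_i(N_j\mathscr D^c_H+S_j\mathscr B_H^c)+VB^c_iB_j\big]+AV\mathscr B_H(\mathscr D_H^c+\zeta\mathscr B_H^c)+\text{h.c.}
\end{align}
The other colored bilinears from $A$ and $b$ connect $\Phi^1$ to $\Phi^2$ or $\bar\Phi_2$, which do not couple to matter. They enter only at relative order $\ms^2/M_U^2$. The loop is that of Refs.~\cite{bhp,sww}, with the propagators
\begin{align}
\langle B^c_jB_k\rangle=i\big[M_B^*(p^2-M_B^TM_B^*)^{-1}\big]_{jk},\qquad
\langle\mathscr B_H\mathscr D^c_H\rangle=\frac{iA^*V}{(p^2-m_H^2)^2},\qquad
\langle\mathscr B_H\mathscr B^c_H\rangle=\zeta^*\langle\mathscr B_H\mathscr D^c_H\rangle .
\end{align}
As $\langle d^cB\rangle=0$, the first vertex must emit $S$. The second emits $N+\zeta^*S$. Summing over three colors and performing the Wick rotation, we find $-\mathscr L_{\rm eff}=S^TM(N+\zeta^*S)+\text{h.c.}$, or
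\begin{align}\label{eq:M}
M=\frac{3A^*V}{16\pi^2}\;g_1M_B^*\,I\big(M_B^TM_B^*,m_H^2\big)\,g_1,\qquad\mu=\zeta^*(M+M^T),\qquad\tilde M=0,
\end{align}
where
\begin{align}
I(x,y)=\int_0^\infty\frac{t\,dt}{(t+x)(t+y)^2}=\frac{y-x+x\ln(x/y)}{(x-y)^2},\qquad I(y,y)=\frac1{2y}.
\end{align}
Since $I>0$, the matrix $M$ has rank three whenever $g_1$ does.

We have to check the other one-loop graphs. Sfermion loops with two Yukawa or two gaugino vertices need a holomorphic sfermion bilinear, which is absent because $\Phi^{1,u,d}$ have no $F$-terms. Graphs with one vertex of each kind involve a higgsino $U_a$. It is not part of a Goldstone multiplet and does not mix with the gauginos. Gauge boson loops need a mass term among $L,E,e^c,N,S$, and there is none.

Finally, loops with heavy leptons and scalar doublets need a holomorphic doublet bilinear, and the only one is $B_0$. By Eqs.~(\ref{eq:Wu}) and (\ref{eq:Wd}), the doublets with Yukawa couplings which it connects are $U_u$ with $D_d$, and $U_d$ with $D_u$. It therefore contributes only to $\mu$, in proportion to $h_uh_d$. For $M_E\propto\mathbf 1$, the same integral with the light doublets in the loop gives the leading logarithm
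\begin{align}\label{eq:dmu}
\|\delta\mu\|\simeq\frac{2|B_\mu|}{16\pi^2M_E}\,\|Y_\nu Y_e+Y_eY_\nu\|\,\ln\frac{M_E^2}{\ms^2},
\end{align}
which is suppressed by the small lepton Yukawa couplings. The entry $\epsilon$ vanishes at tree level, since $T$ does not couple $L$ to $S$ and Eq.~(\ref{eq:tilt}) induces no $L$--$E$ mixing. The leading term of Eq.~(\ref{eq:mnu}) is thus
\begin{align}\label{eq:result}
m_\nu=\zeta^*\,m_D\big[M^{-1}+(M^T)^{-1}\big]m_D^T .
\end{align}

Any light masses $m_i$ and lepton mixing matrix $U$ can now be obtained in closed form. We choose $g_1=h_1=k\,\mathbf 1$, so that $M_B=M_E=m_H$, and $A,\zeta>0$. Then $M$ and $\mu$ are multiples of the unit matrix, and
\begin{align}\label{eq:solution}
M=\frac{3kA}{32\pi^2},\qquad\mu=2\zeta M,\qquad m_D=M\,\text{diag}\sqrt{m_i/\mu},\qquad Y_e=U^T\text{diag}(y_e,y_\mu,y_\tau)\,U
\end{align}
gives $m_\nu=\text{diag}(m_i)$ and the mixing matrix $U$, including its phases. Both $Y_\nu$ and $Y_e$ are symmetric, as Eq.~(\ref{eq:yuk}) requires. The quark masses and mixings are fixed independently by $g_u$ and $g_d$.

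As an example, let $V=2\times10^{16}$\,GeV, $k=\frac12$, $A=1$\,PeV, $b/m_H=-4$\,PeV and $m_i=(1,\,8.7,\,50)$\,meV. We obtain
\begin{align}\label{eq:bench}
\zeta=2\times10^{-10},\qquad M=4.7\,\text{TeV},\qquad\mu=1.9\,\text{keV},\qquad m_D=\text{diag}(3.4,\,10,\,24)\,\text{GeV}.
\end{align}
For $v_u/v_d=2$ the neutrino Yukawa couplings are $y_i=(0.02,\,0.07,\,0.16)$. With $B_\mu=(300\,\text{TeV})^2$, Eq.~(\ref{eq:dmu}) gives at most about 40\,eV, or two percent of $\mu$. These are leading-order values without renormalization group running.

The solution involves no cancellation. For $g_1=g\,\mathbf 1$, Eq.~(\ref{eq:result}) gives
\begin{align}
m_i=\frac{16\pi^2\,|b|\,y_i^2v_u^2}{3|A|\,k^2g^3V^4\,I(g^2V^2,k^2V^2)} .
\end{align}
At $g=k$ its logarithmic derivatives with respect to $(y_i,b,A,g,k,V)$ are $(2,1,-1,-\frac73,-\frac23,-2)$, to be compared with the sensitivity $10^9$ of Eq.~(\ref{eq:old}).

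The solution also does not rely on the special form of Eqs.~(\ref{eq:WV}), (\ref{eq:WT}) and (\ref{eq:soft}). Switch on any other allowed coupling or soft term at a small fraction $\eta$ of its natural size. By Sec.~\ref{sec:model} the light spectrum is unchanged, and by Sec.~\ref{sec:rule} no term of lower order in $\ms/M_U$ can appear. The change in $m_\nu$ is therefore proportional to $\eta$, without an enhancement by $M_U/\ms$. Moreover, a variation of the symmetric matrix $Y_\nu$ around Eq.~(\ref{eq:solution}) gives
\begin{align}
(\delta m_\nu)_{ij}=\frac{\mu v_u^2}{M^2}\,(y_i+y_j)\,(\delta Y_\nu)_{ij}.
\end{align}
This map is invertible for $y_i>0$. By the implicit function theorem, the same neutrino data are reproduced throughout an open neighborhood of the reference point.

\section{Proton Decay and Lifetime}
Eqs.~(\ref{eq:Weff}) and (\ref{eq:Keff}) conserve baryon number. At dimension five, the baryon number violating operators with an even number of matter fields are the superpotential terms
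\begin{align}
QQQL,\qquad u^cu^cd^ce^c,\qquad u^cd^cd^cN,\qquad u^cd^cd^cS .
\end{align}
The first three have $R'=0$ and are forbidden, as in Ref.~\cite{z4r}. The last has $R'=2$ and would lead to proton decay through $S$--$\nu$ mixing. To generate it at tree level one needs a vertex with $S$ and a light quark, but Eq.~(\ref{eq:WY}) couples $S$ only to the superheavy matter fields $B,B^c,E,E^c$. By the non-renormalization theorem the operator is then absent to all orders.

All proton decay amplitudes are therefore suppressed by $1/M_U^2$. In the supersymmetric minimal model they scale as $1/(\ms M_U)$ \cite{sww,cpw}. Colored Higgs exchange gives dimension-six operators with coefficients of order $g_1h_1/m_H^2$. In our example these are comparable to the gauge-mediated ones of supersymmetric $SU(5)$. This suggests a lifetime of order $10^{35}$--$10^{36}$ years, above the limit of $2.4\times10^{34}$ years for $p\to e^+\pi^0$ \cite{sk}. We have not calculated individual channels.

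\section{Conclusion}
We have shown that a radiative inverse seesaw in supersymmetric trinification does not require tuned mixing angles. An unbroken $\mathbb{Z}_4^R$ allows a Dirac mass for the two sterile neutrinos of each generation at first order in supersymmetry breaking, and Majorana masses only at second order. Compared with Ref.~\cite{cpw}, the model has an explicit supersymmetric vacuum, describes three generations, and keeps the light neutrino masses stable under radiative corrections. It also yields one light pair of Higgs doublets and no dimension-five proton decay.

The result has limits. The Higgs sector is not minimal: the one-loop coefficient of the unified gauge coupling is $-9+3\times13=30$, which puts the Landau pole a few hundred times above $M_U$. The operators $(\psi_L\bar\Phi_{L1})^2$ and $(\psi_L\bar\Phi_{L2})^2$ are allowed by $\mathbb{Z}_4^R$. They are not generated in perturbation theory, but their absence at the cutoff is an assumption, and with Planck-scale coefficients they would produce an ordinary high-scale seesaw. The flavor structure is accommodated rather than predicted, and we have not analyzed threshold corrections to unification. The usual adjustment of the weak scale below PeV-scale superpartners also remains.

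The sterile neutrinos form three pseudo-Dirac pairs in the TeV range. For the solution (\ref{eq:solution}), their mixing with the active flavors is $\Theta\Theta^\dagger=U^*\text{diag}(m_i)\,U^T/\mu$ in the charged-lepton basis. Precision data limit this matrix to about $10^{-3}$ \cite{blennow}. For the values of $k$ and $V$ used above, this requires $|Ab/m_H|^{1/2}\gtrsim300$\,TeV, so the mechanism itself points to supersymmetry breaking near or above the PeV scale. With $\text{BR}(\mu\to e\gamma)\simeq(3\alpha_{\rm em}/8\pi)|(\Theta\Theta^\dagger)_{e\mu}|^2$ \cite{fhl}, the example (\ref{eq:bench}) gives up to about $2\times10^{-14}$, an order of magnitude below the MEG~II limit of $1.5\times10^{-13}$ \cite{meg}.

\begin{thebibliography}{99}
\bibitem{achiman} Y.~Achiman and B.~Stech, in \emph{New Phenomena in Lepton-Hadron Physics} (Plenum, 1979), p.~303.
\bibitem{derujula} A.~de R\'ujula, H.~Georgi and S.~L.~Glashow, in \emph{Fifth Workshop on Grand Unification} (World Scientific, 1984), p.~88.
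\bibitem{bhp} K.~S.~Babu, X.-G.~He and S.~Pakvasa, Phys. Rev. D {\bf 33}, 763 (1986).
\bibitem{sww} J.~Sayre, S.~Wiesenfeldt and S.~Willenbrock, Phys. Rev. D {\bf 73}, 035013 (2006), hep-ph/0601040.
\bibitem{witten} E.~Witten, Phys. Lett. B {\bf 91}, 81 (1980).
\bibitem{cpw} C.~Cauet, H.~P\"as and S.~Wiesenfeldt, arXiv:1012.4083.
\bibitem{mohapatra} R.~N.~Mohapatra, Phys. Rev. Lett. {\bf 56}, 561 (1986).
\bibitem{mv} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys. Rev. D {\bf 34}, 1642 (1986).
\bibitem{safe} Z.-W.~Wang, A.~Al Balushi, R.~Mann and H.-M.~Jiang, arXiv:1812.11085.
\bibitem{psv} G.~M.~Pelaggi, A.~Strumia and S.~Vignali, JHEP {\bf 08} (2015) 130, arXiv:1507.06848.
\bibitem{carcamo} A.~E.~C\'arcamo Hern\'andez \emph{et al.}, arXiv:2004.11450.
\bibitem{ms} N.~Maekawa and Q.~Shafi, hep-ph/0204030.
\bibitem{ds} G.~Dvali and Q.~Shafi, Phys. Lett. B {\bf 339}, 241 (1994), hep-ph/9404334.
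\bibitem{z4r} H.~M.~Lee \emph{et al.}, Phys. Lett. B {\bf 694}, 491 (2011), arXiv:1009.0905; see also K.~S.~Babu, I.~Gogoladze and K.~Wang, Nucl. Phys. B {\bf 660}, 322 (2003).
\bibitem{frv} M.~Fallbacher, M.~Ratz and P.~K.~S.~Vaudrevange, arXiv:1109.4797.
\bibitem{gm} G.~F.~Giudice and A.~Masiero, Phys. Lett. B {\bf 206}, 480 (1988).
\bibitem{ahmsw} N.~Arkani-Hamed, L.~J.~Hall, H.~Murayama, D.~Smith and N.~Weiner, Phys. Rev. D {\bf 64}, 115011 (2001).
\bibitem{bn} F.~Borzumati and Y.~Nomura, Phys. Rev. D {\bf 64}, 053005 (2001).
\bibitem{crsv} M.-C.~Chen, M.~Ratz, C.~Staudt and P.~K.~S.~Vaudrevange, arXiv:1206.5375.
\bibitem{bcmv} F.~Bazzocchi, D.~G.~Cerde\~no, C.~Mu\~noz and J.~W.~F.~Valle, Phys. Rev. D {\bf 81}, 051701 (2010).
\bibitem{pw} S.~C.~Park and K.~Wang, arXiv:1011.3621.
\bibitem{kl} I.~Khan and T.~Li, arXiv:2609.06734.
\bibitem{gl} W.~Grimus and L.~Lavoura, Phys. Lett. B {\bf 546}, 86 (2002).
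\bibitem{dp} P.~S.~B.~Dev and A.~Pilaftsis, Phys. Rev. D {\bf 86}, 113001 (2012).
\bibitem{mpw} K.~Moffat, S.~Pascoli and C.~Weiland, arXiv:1712.07611.
\bibitem{gg} L.~Girardello and M.~T.~Grisaru, Nucl. Phys. B {\bf 194}, 65 (1982).
\bibitem{gsr} M.~T.~Grisaru, W.~Siegel and M.~Ro\v{c}ek, Nucl. Phys. B {\bf 159}, 429 (1979).
\bibitem{seiberg} N.~Seiberg, Phys. Lett. B {\bf 318}, 469 (1993).
\bibitem{mrv} M.~Malinsk\'y, J.~C.~Rom\~ao and J.~W.~F.~Valle, Phys. Rev. Lett. {\bf 95}, 161801 (2005).
\bibitem{sk} A.~Takenaka \emph{et al.} (Super-Kamiokande Collaboration), Phys. Rev. D {\bf 102}, 112011 (2020).
\bibitem{blennow} M.~Blennow \emph{et al.}, JHEP {\bf 08} (2023) 030.
\bibitem{fhl} E.~Fern\'andez-Mart\'inez, J.~Hern\'andez-Garc\'ia and J.~L\'opez-Pav\'on, JHEP {\bf 08} (2016) 033.
\bibitem{meg} MEG II Collaboration, arXiv:2504.15711.
\end{thebibliography}

\end{document}
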